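\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\DeclareMathOperator{\HJ}{HJ}
\DeclareMathOperator{\GR}{GR}
\DeclareMathOperator{\GLR}{GLR}
\DeclareMathOperator{\Gr}{Graham}

\title[One tower per letter]{Graham--Rothschild numbers need at most one tower per letter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{llm}, Lavrov, Lee and Mackey bound one instance of the Graham--Rothschild theorem, the problem behind Graham's number, by three iterations of the tower function. We prove a bound of this kind for every instance. If the $k$-parameter words over an alphabet $A$ with group $G$ are colored, then $|A|+k|G|-1$ iterations suffice, whatever the target dimension and the number of colors. In earlier bounds the number of iterations grows with the target dimension. Thus for fixed $A$, $G$ and $k$ the Graham--Rothschild numbers have a bound in the Grzegorczyk class $\cE^4$, as do the corresponding dual Ramsey and vector space Ramsey numbers. In Graham's problem, dimension $2\uparrow\uparrow 2\uparrow\uparrow 2\uparrow\uparrow(16d+8)$ forces an entire monochromatic $d$-dimensional subcube.
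\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preliminaries}

Let a finite group $G$ act on a finite nonempty set $A$. A \emph{$k$-parameter word} is a string whose letters are constants from $A$ and symbols $\sigma x_j$, with $\sigma\in G$ and $1\le j\le k$, such that
\begin{enumerate}
\item each parameter $x_j$ occurs, and its first occurrence is labeled by the identity $e$;
\item the first occurrences of $x_1,\dots,x_k$ come in this order.
\end{enumerate}
The number of available letters is
$$K=|A|+k|G|.$$
Suppose $f$ is a $t$-parameter word of length $n$ and $u$ is a $k$-parameter word of length $t$. Replacing each $\sigma x_j$ in $f$ by $\sigma(u_j)$, where $\sigma(\tau x_i)=(\sigma\tau)x_i$, gives a $k$-parameter word $f\circ u$ of length $n$. This operation is associative.

\begin{thm}[Graham and Rothschild \cite{gr}]
\label{thm:gr}
For all $A$, $G$, $0\le k\le t$ and $c\ge2$ there is an $n$ with the following property. For every $c$-coloring of the $k$-parameter words of length $n$, there is a $t$-parameter word $f$ of length $n$ such that all the $k$-parameter words $f\circ u$ have the same color.
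\end{thm}

We write $\GR(A,G,k,t,c)$ for the least such $n$. The theorem is often stated for $k$-parameter \emph{sets}, the images of the maps $A^k\to A^n$ defined by these words. Every $k$-parameter subset of the image of $f$ is the image of some $f\circ u$, so our bounds apply to that version too.

Let $T(x)=2\uparrow\uparrow x$ be the tower function, given by $T(0)=1$ and $T(x+1)=2^{T(x)}$. We write $T^j$ for its $j$-fold iterate, so that $2\uparrow\uparrow\uparrow j=T^j(1)$. Let $R(k,t,c)$ be the least $N$ such that every $c$-coloring of the $k$-subsets of $[N]=\{1,\dots,N\}$ is constant on the $k$-subsets of some $t$-set. For fixed $k$, this number is at most a fixed number of exponentials in $t+c$ \cite{er}.

Theorem~\ref{thm:gr} contains several well-known problems.

\subsubsection{Graham's number}

Let $A=\{\pm1\}$, with $G$ the group of order two acting by a change of sign. The $1$-parameter words correspond to the edges of the complete graph on $\{\pm1\}^n$, and the $d$-parameter words to its $d$-dimensional subcubes. Following \cite{llm}, put $\Gr(d)=\GR(A,G,1,d,2)$. Here $K=4$. Graham's number arose as an upper bound on $\Gr(2)$, the dimension that forces a monochromatic planar $K_4$.

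\subsubsection{The Hales--Jewett number}

For $G=\{e\}$ and $k=0$ we get the multidimensional Hales--Jewett number $\HJ(|A|,c,t)$. This problem is also present for larger $k$, on all $K$ letters. Restricting attention to the words $u$ that begin with $x_1\cdots x_k$ shows that
\begin{equation}
\label{eq:hj}
\HJ(|A|+k,c,d)\le \GR(A,\{e\},k,k+d,c).
\end{equation}

\subsubsection{Partitions and vector spaces}

For $|A|=|G|=1$, the $(k-1)$-parameter words of length $n$ are the partitions of $\{0,\dots,n\}$ into $k$ classes, and composition is coarsening. This case is the dual Ramsey theorem, or equivalently the Ramsey theorem for finite Boolean algebras.

It implies the theorem of Graham, Leeb and Rothschild \cite{glr}. Let $\GLR(q,k,t,c)$ be the least $n$ such that every $c$-coloring of the $k$-dimensional subspaces of $\F_q^n$ is constant on those lying in some $t$-dimensional subspace.

\subsection{Previous results}

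Shelah \cite{shelah} gave the first primitive recursive bounds for both the Hales--Jewett theorem and the Graham--Rothschild theorem. His proof of the former removes one letter at a time, and each letter after the second costs one application of $T$. Thus $\HJ(K,c,d)$ is bounded using $K-2$ towers, however large $c$ and $d$ are.

The standard proofs of Theorem~\ref{thm:gr} choose the parameters one after another, and apply the multidimensional Hales--Jewett theorem at each choice \cite{shelah,dk}. Even when $K$ is fixed, the number of nested towers then grows with $t$, and the bound is of triple-arrow, or ``wowzer'', type. In the Grzegorczyk hierarchy, any fixed iterate of $T$ lies in $\cE^4$, while $j\mapsto 2\uparrow\uparrow\uparrow j$ lies in $\cE^5$ and outgrows $\cE^4$. Shelah's bound on $\GR$, as a function of all its arguments, is stated in $\cE^6$. For $k=1$ and trivial $G$, Tyros \cite{tyros} improved this to $\cE^5$ by adapting the removal of letters directly. His note is the closest earlier work.

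For the single number $\Gr(2)$, Lavrov, Lee and Mackey \cite{llm} proved the bound $T^3(9)<2\uparrow\uparrow\uparrow6$. It was lowered to $T^2(5138)$ by Lipka \cite{lipka} and to $T(16)$ by Furukawa \cite{furukawa}. All three proofs rest on a lemma specific to the planar $K_4$. For vector spaces, there are tower bounds for colorings of $1$-dimensional subspaces when $q\le3$ \cite{taylor81,fy,bk}. We know of no such bounds for $k\ge2$.

\subsection{New results}

Our main result is that the number of towers in Theorem~\ref{thm:gr} can be made to depend on the number of letters alone.

\begin{thm}
\label{thm:main}
If $K=|A|+k|G|\ge2$, then
$$\GR(A,G,k,t,c)\le T^{K-1}(4h),\qquad\text{where } h=|A|+|G|\,R(k,t,c)+c.$$
\end{thm}

For fixed $A$, $G$ and $k$, this bound lies in $\cE^4$ as a function of $t$ and $c$. For example, the dual Ramsey theorem for partitions into $k$ classes needs at most $k-1$ towers. As a function of all its arguments, the bound lies in $\cE^5$. It uses just one more tower than Shelah's bound on the left-hand side of \eqref{eq:hj}. When $k|G|\le1$, bounds of the same shape follow from the methods of \cite{shelah,tyros}. The new range is $k|G|\ge2$, which includes Graham's problem.

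\begin{thm}
\label{thm:graham}
For every $d\ge1$ we have $\Gr(d)\le T^3(16d+8)$. In particular, $\Gr(4095)<2\uparrow\uparrow\uparrow6$.
\end{thm}

\begin{thm}
\label{thm:glr}
For every prime power $q$ and all $1\le k\le t$ and $c\ge2$,
$$\GLR(q,k,t,c)\le T^{q^k-1}(4h),\qquad\text{where } h=1+R(q^k-1,q^t-1,c)+c.$$
For fixed $q$ and $k$, this bound lies in $\cE^4$.
\end{thm}

We do not improve the known bounds on $\Gr(2)$ or on the Hales--Jewett numbers, and we do not know whether the number of towers in Theorem~\ref{thm:main} has to grow with $K$.

The difficulty in the proof is the following. To remove a letter $b$, Shelah places constant copies of $b$ next to each parameter. If $b$ is a symbol $\sigma x_j$, it cannot be used as a constant. Its copies have to be supplied by one of the parameters of $f$, and which parameter first takes the value $b$ depends on the word $u$. Treating the candidates one after another is what produces a wowzer.

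We treat them all at once. First we find many consecutive blocks of coordinates such that a block carrying $b$ absorbs any copies of $b$ that directly follow it, zeros being ignored. This costs one tower. Then we assign the blocks to parameters along the ruler sequence $1,2,1,3,1,2,1,\dots$. When the terms less than $i$ are erased from this sequence, every term greater than $i$ is directly preceded by $i$. So whichever parameter is the first to carry $b$, it is in position to absorb all the later ones.

\section{Bounds on the Graham--Rothschild numbers}

\subsection{Setup}

Let $\Sigma=\{0,1,\dots,m\}$, where $m=K-1\ge1$. Throughout, $b$ is a nonzero letter of $\Sigma$, $c\ge2$, and juxtaposition denotes concatenation of words.

A \emph{frame} of length $d$ in $[n]$ is a sequence $B=(B_1,\dots,B_d)$ of disjoint nonempty subsets of $[n]$ with $\min B_1<\dots<\min B_d$. It is \emph{separated} if $\max B_j<\min B_{j+1}$ for all $j<d$. For a word $y$ of length $d$, let $B(y)$ be the word of length $n$ with the letter $y_j$ on $B_j$ for each $j$, and $0$ elsewhere. A coloring $\chi$ of $\Sigma^n$ induces the coloring $\chi_B(y)=\chi(B(y))$ of $\Sigma^d$.

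If $C$ is a frame in $[d]$, then the sets $\bigcup_{i\in C_j}B_i$ form a frame in $[n]$ that induces $(\chi_B)_C$. It is separated if $B$ and $C$ are. We may therefore pass to induced colorings repeatedly. Also, a frame in $[n]$ is a frame in $[n']$ for every $n'\ge n$, so any existence statement below that holds for one $n$ holds for all larger $n$.

A word over $\Sigma$ is \emph{standard} if each of $1,\dots,m$ occurs in it, and their first occurrences come in this order. If $y$ is standard, then so is $B(y)$. We will use two properties of a coloring $\chi$ of $\Sigma^n$.
\begin{itemize}
\item $\chi$ is \emph{$b$-reduced} if the color of a standard word does not change when an occurrence of $b$, other than the first, is replaced by $0$. Note that the new word is again standard.

\item $\chi$ is \emph{$b$-absorbing} if $\chi(p\,b\,u\,b\,v)=\chi(p\,b\,u\,0\,v)$ whenever $p$ and $v$ are words over $\Sigma$, $u$ is a word over $\{0,b\}$, and the total length is $n$. Any of $p$, $u$, $v$ may be empty.
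\end{itemize}
Our aim is an induced coloring that is $b$-reduced for every $b$. Once a letter has been dealt with, it stays so.

\begin{lem}
\label{lem:inherit}
If $\chi$ is $b$-reduced and $B$ is a frame, then $\chi_B$ is $b$-reduced.
\end{lem}

\begin{proof}
Let $y$ be standard, with $y_i=y_j=b$ and $i<j$. The word $B(y)$ has the letter $b$ at $\min B_i$, and all of $B_j$ lies to the right of this position. Hence the letters on $B_j$ can be changed to $0$ one at a time without changing the color.
\end{proof}

\subsection{A special case}

We first obtain the absorbing property when $p$ is empty. The counting step is the familiar one from Szemer\'edi's cube lemma (see \cite{grs}), and Conlon \cite{conlon} used a related one-sided form of Shelah's argument for three letters. For our purposes the frame must also be separated. A recursively defined probability measure arranges this while keeping the bound doubly exponential in $D$.

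Put $L=K+3$, so that $L\ge5$.

\begin{lem}
\label{lem:one}
Let $r\ge2$, $D\ge0$ and $n\ge r^{L^D}$. For every $r$-coloring $\chi$ of $\Sigma^n$ there is a separated frame $B=(B_0,B_1,\dots,B_D)$ such that
\begin{equation}
\label{eq:one}
\chi_B(b\,u\,b\,v)=\chi_B(b\,u\,0\,v)
\end{equation}
for all words $u$ over $\{0,b\}$ and $v$ over $\Sigma$ with $|u|+|v|=D-1$.
\end{lem}

\begin{proof}
We define a length $n(D,r)$ and a probability measure $\mu_{D,r}$ on $\{0,b\}^{n(D,r)}$. Let $n(0,r)=1$, and let $\mu_{0,r}$ be concentrated on the word $b$. For $D\ge1$, put
$$M=2r^2,\qquad n'=n(D-1,r^L),\qquad n(D,r)=Mn'.$$
Choose $z_1,\dots,z_M$ independently according to $\mu_{D-1,r^L}$, and set
$$w_i=z_1\cdots z_i\,0^{(M-i)n'}\qquad(1\le i\le M).$$
Then $\mu_{D,r}$ is the distribution of $w_i$, where $i$ is uniform in $[M]$ and independent of $z_1,\dots,z_M$.

By induction, every word of positive measure begins with $b$. Also $n(D,r)\le r^{L^D-1}$, since this holds for $D=0$ and $2r^2\cdot r^{L^D-L}\le r^{L^D-1}$. It therefore suffices to prove the following claim, which we do by induction on $D$ for all $r$ at once.

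\smallskip
\noindent\emph{Claim.} Let $\chi$ color $\Sigma^{n(D,r)}$ with at most $r$ colors, and let $S\subseteq\{0,b\}^{n(D,r)}$ satisfy $\mu_{D,r}(S)\ge1/r$. Then there is a separated frame $B$ satisfying \eqref{eq:one} such that $B(b\,u)\in S$ for all $u\in\{0,b\}^D$.
\smallskip

For $D=0$, take $B_0=\{1\}$. Now let $D\ge1$, and choose a monochromatic set $S'\subseteq S$ of measure at least $1/r^2$. Let $X$ be the number of $i\in[M]$ with $w_i\in S'$. Then $\E X\ge M/r^2=2$, so $\E\binom X2\ge1$ by convexity. Hence there are $i<j$ with
$$\Pr[w_i\in S'\text{ and }w_j\in S']\ge\binom M2^{-1}\ge\frac1{2r^4}\ge\frac1{r^L}.$$
Fix values, of positive measure, for all the $z_l$ with $l\ne i$, so that this event still has probability at least $r^{-L}$ over the choice of $z_i$.

Let $Y$ be the set of positions at which $w_i$ and $w_j$ differ. It does not depend on $z_i$, it lies to the right of position $in'$, and it is nonempty because $z_j$ begins with $b$. For $z\in\Sigma^{n'}$ and $\alpha\in\Sigma$, let $\langle z,\alpha\rangle$ be the word of length $Mn'$ that begins with $z_1\cdots z_{i-1}z$, has $\alpha$ on $Y$, and has $0$ in the remaining positions. Thus $w_i=\langle z_i,0\rangle$ and $w_j=\langle z_i,b\rangle$. Define
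\begin{align*}
S''&=\{z\in\{0,b\}^{n'}:\langle z,0\rangle\in S'\text{ and }\langle z,b\rangle\in S'\},\\
\psi(z)&=\bigl(\chi(\langle z,\alpha\rangle)\bigr)_{\alpha\in\Sigma}\qquad(z\in\Sigma^{n'}).
\end{align*}
The set $S''$ has $\mu_{D-1,r^L}$-measure at least $r^{-L}$, and $\psi$ has at most $r^K\le r^L$ colors. Let $C=(C_0,\dots,C_{D-1})$ be the frame that the induction hypothesis gives for $\psi$ and $S''$.

Translate the sets of $C$ by $(i-1)n'$, add to the first of them the nonzero positions of $z_1\cdots z_{i-1}$, and append $Y$ as a last set. This gives a separated frame $B=(B_0,\dots,B_D)$ with
$$B(y\,\alpha)=\langle C(y),\alpha\rangle$$
for every $\alpha\in\Sigma$ and every $y\in\Sigma^D$ that begins with $b$.

If $u\in\{0,b\}^{D-1}$, then $C(b\,u)\in S''$, so $B(b\,u\,0)$ and $B(b\,u\,b)$ both lie in $S'$. This proves the assertion about $S$. Since $S'$ is monochromatic, it also proves \eqref{eq:one} for empty $v$. If $v=v'\alpha$, then \eqref{eq:one} is coordinate $\alpha$ of the equation $\psi_C(b\,u\,b\,v')=\psi_C(b\,u\,0\,v')$.
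\end{proof}

\subsection{Absorbing colorings}

Next we iterate Lemma~\ref{lem:one}, much as one iterates a cube lemma to prove the disjoint unions theorem \cite{taylor81,grs}. Without the bound, the next lemma follows from the Milliken--Taylor theorem \cite{milliken,taylor76}. What matters here is that it costs a single tower.

\begin{lem}
\label{lem:absorb}
Let $N\ge\max\{K,c\}$ and $n\ge T(4N-2)$. For every $c$-coloring $\chi$ of $\Sigma^n$ there is a separated frame of length $N$ that induces a $b$-absorbing coloring.
\end{lem}

\begin{proof}
Define
\begin{equation}
\label{eq:ell}
\ell(1,r)=1,\qquad \ell(N+1,r)=r^{L^{\ell(N,r^K)}}.
\end{equation}
We show that for all $N\ge1$ and $r\ge2$, length $\ell(N,r)$ suffices for $r$-colorings. The lemma then follows from the estimate in Lemma~\ref{lem:growth1}.

For $N=1$ the absorbing property is vacuous. To pass from $N$ to $N+1$, put $D=\ell(N,r^K)$, and take $B=(B_0,\dots,B_D)$ from Lemma~\ref{lem:one}. The coloring
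$$\psi(y)=\bigl(\chi_B(\alpha\,y)\bigr)_{\alpha\in\Sigma}$$
of $\Sigma^D$ has at most $r^K$ colors. So there is a separated frame $C$ of length $N$ in $[D]$ for which $\psi_C$ is $b$-absorbing. The set $B_0$, followed by the sets $\bigcup_{i\in C_j}B_i$ for $1\le j\le N$, forms a separated frame $E$ with
$$\chi_E(\alpha\,y)=\chi_B(\alpha\,C(y)).$$

We check that $\chi_E(p\,b\,u\,b\,v)=\chi_E(p\,b\,u\,0\,v)$ when $u$ is a word over $\{0,b\}$. If $p=\alpha p'$, this is coordinate $\alpha$ of the absorbing property of $\psi_C$. If $p$ is empty, put $j=|u|+1$. The words $C(u\,b\,v)$ and $C(u\,0\,v)$ differ only on $C_j$. Because $C$ is separated, all their letters up to position $\max C_j$ belong to $\{0,b\}$. So \eqref{eq:one} lets us change the letters on $C_j$ one at a time, and gives $\chi_B(b\,C(u\,b\,v))=\chi_B(b\,C(u\,0\,v))$.
\end{proof}

\subsection{Removing a letter}

In a $b$-absorbing coloring, a copy of $b$ can be erased if the nearest nonzero letter to its left is also $b$. The ruler sequence, also known as the Zimin word \cite{zimin}, lets us put every copy that we wish to erase in that situation.

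\begin{lem}
\label{lem:letter}
Let $d\ge\max\{K,c\}$ and $n\ge T(2^{d+2}-2)$. Let $\chi$ be a $c$-coloring of $\Sigma^n$ that is $b'$-reduced for all $1\le b'<b$. Then some frame of length $d$ induces a coloring that is $b'$-reduced for all $1\le b'\le b$. If $b=m$, it is enough that $n\ge T(4d-2)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:inherit}, every induced coloring is $b'$-reduced for $b'<b$, so only the letter $b$ needs attention.

Put $N=2^d-1$. By Lemma~\ref{lem:absorb}, we may assume that $\chi$ is a $b$-absorbing coloring of $\Sigma^N$. Define a frame $Z$ of length $d$ by
$$Z_j=\{s\in[N]: s\text{ is an odd multiple of }2^{j-1}\}.$$
These sets partition $[N]$, and $\min Z_j=2^{j-1}$. We claim that $\chi_Z$ is $b$-reduced.

Let $y\in\Sigma^d$ be standard, with its first $b$ in position $i$. Suppose that $y_j=b$ for some $j>i$, and let $y'$ be obtained by changing $y_j$ to $0$. Since $y$ is standard, $y_l<b$ for all $l<i$.

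Consider a position $s>2^{i-1}$ that is not divisible by $2^{i-1}$. It lies in $Z_l$ for some $l<i$, so in both $Z(y)$ and $Z(y')$ it carries the letter $y_l<b$. The same letter appears earlier, in position $2^{l-1}<2^{i-1}$. Since $\chi$ is $b'$-reduced for $b'<b$, we can set all such positions $s$ to $0$ without changing the color of either word. Call the resulting words $w$ and $w'$.

Now $w$ and $w'$ differ only on $Z_j$, where $w$ has $b$ and $w'$ has $0$. Each $s\in Z_j$ is a positive even multiple of $2^{i-1}$. Therefore $s-2^{i-1}$ belongs to $Z_i$ and carries the letter $b$, and all positions strictly between $s-2^{i-1}$ and $s$ have been set to $0$. Since $\chi$ is $b$-absorbing, the letters on $Z_j$ can be changed from $b$ to $0$ one at a time. Hence
$$\chi_Z(y)=\chi(w)=\chi(w')=\chi_Z(y'),$$
as claimed.

If $b=m$, the frame $Z$ is not needed. Use Lemma~\ref{lem:absorb} with $N=d$ to pass to an $m$-absorbing coloring of $\Sigma^d$, and let $y$, $y'$ and $i$ be as above. Each of $1,\dots,m-1$ occurs before position $i$, so all their occurrences after position $i$ can be changed to $0$ in both words without changing the colors. After that, only $0$ and $m$ appear beyond position $i$, and the absorbing property shows that the two colors agree.
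\end{proof}

\subsection{The upper bound}

Removing the letters in turn leaves only their first occurrences.

\begin{lem}
\label{lem:first}
Let $h\ge\max\{K,c\}$ and $n\ge T^m(4h)$. For every $c$-coloring $\chi$ of $\Sigma^n$ there is a frame $B$ of length $h$ such that, for standard $y$, the color $\chi_B(y)$ depends only on the positions of the first occurrences of $1,\dots,m$ in $y$.
\end{lem}

\begin{proof}
Define
\begin{equation}
\label{eq:d}
d_m=h,\qquad d_{m-1}=T(4h-2),\qquad d_{b-1}=T(2^{d_b+2}-2)\quad(1\le b<m).
\end{equation}
All these numbers are at least $h$, and $d_0\le n$ by Lemma~\ref{lem:growth2}. Apply Lemma~\ref{lem:letter} with $d=d_b$ for $b=1,\dots,m$ in turn. We obtain a frame $B$ of length $h$ such that $\chi_B$ is $b$-reduced for every $b$. A standard word then has the same color as the word that keeps only the first occurrence of each nonzero letter.
\end{proof}

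\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $A=\{0,\dots,a-1\}$, $G=\{\sigma_1,\dots,\sigma_g\}$ with $\sigma_1=e$, and $R=R(k,t,c)$. Identify the symbol $\sigma_lx_j$, for $j\le k$, with the number $a-1+(j-1)g+l$. The $k$-parameter words then become words over $\Sigma$.

Let $n=T^{K-1}(4h)$. Given a $c$-coloring of the $k$-parameter words of length $n$, extend it arbitrarily to a $c$-coloring $\chi$ of $\Sigma^n$. Since $R\ge t\ge k$, we have $h\ge\max\{K,c\}$. Let $B$ be the frame given by Lemma~\ref{lem:first}.

Consider the following $R$-parameter word, padded with zeros to length $h$:
$$P=1\,2\cdots(a-1)\;(\sigma_1x_1\cdots\sigma_gx_1)\cdots(\sigma_1x_R\cdots\sigma_gx_R)\;0\cdots0.$$
The minima of the sets of $B$ increase, so $F=B(P)$ is also an $R$-parameter word. For every $k$-parameter word $u$ of length $R$ we have $F\circ u=B(P\circ u)$.

Let $I(u)=\{i_1<\dots<i_k\}$ be the set of positions at which $x_1,\dots,x_k$ first occur in $u$. The word $P\circ u$ begins with $1\,2\cdots(a-1)$. Since $u_{i_j}=e\,x_j$, the letter $\sigma_lx_j$ first occurs in $P\circ u$ at position $a-1+(i_j-1)g+l$. So $P\circ u$ is standard, and the positions of its first occurrences are determined by $I(u)$. It follows that $\chi(F\circ u)$ depends only on $I(u)$.

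This defines a $c$-coloring of the $k$-subsets of $[R]$. Choose a set $J=\{j_1<\dots<j_t\}$ whose $k$-subsets all have the same color. Let $v$ be the $t$-parameter word of length $R$ with $e\,x_s$ in position $j_s$ for each $s$, and $0$ elsewhere. For every $k$-parameter word $u$ of length $t$ we have $I(v\circ u)\subseteq J$. Therefore $f=F\circ v$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graham}]
Here $|A|=|G|=c=2$, $k=1$ and $R(1,d,2)=2d-1$. Thus $K=4$ and $h=4d+2$, and Theorem~\ref{thm:main} gives $\Gr(d)\le T^3(16d+8)$. For the second statement, note that $2\uparrow\uparrow\uparrow6=T^3(65536)$ and $16\cdot4095+8<65536$.
\end{proof}

\section{Monochromatic subspaces}

We use a known deduction of the vector space theorem from the dual Ramsey theorem, found for example in \cite{blm}. We include it in order to track the number of letters.

\begin{proof}[Proof of Theorem~\ref{thm:glr}]
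By Theorem~\ref{thm:main}, it is enough to show that $\GLR(q,k,t,c)\le n$ for
$$n=\GR(\{0\},\{e\},q^k-1,q^t-1,c).$$
Order $\F_q$ with $0$ first, and compare two vectors of $\F_q^d$ by the last coordinate in which they differ. Identify the zero vector with the constant $0$, and the nonzero vectors, in increasing order, with $x_1,\dots,x_{q^d-1}$. A $(q^d-1)$-parameter word of length $n$ is then the list of rows of an $n\times d$ matrix of rank $d$.

Given a coloring of the $k$-dimensional subspaces of $\F_q^n$, color each $(q^k-1)$-parameter word by the column space of its matrix. Let $f$ be the $(q^t-1)$-parameter word provided by the choice of $n$, and let $Q$ be its $n\times t$ matrix. We show that all $k$-dimensional subspaces of the column space of $Q$ have the same color.

Such a subspace is the column space of $QM$, for a $t\times k$ matrix $M$ of rank $k$ in reduced column echelon form. This means that there are $p_1<\dots<p_k$ such that row $p_j$ of $M$ is the $j$-th unit vector, and any other row $i$ is a linear combination of the rows $p_j$ with $p_j<i$. Let $u$ be the word that lists the vectors $vM$, as $v$ runs through the nonzero row vectors of $\F_q^t$ in increasing order. The matrix of $f\circ u$ is $QM$, so we need only check that $u$ is a $(q^k-1)$-parameter word.

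Given a nonzero $w\in\F_q^k$, let $v$ be the least vector with $vM=w$. Suppose $v_i\ne0$ for some $i\notin\{p_1,\dots,p_k\}$. Then we can set $v_i$ to $0$ and restore the equation by changing only coordinates $p_j<i$, which gives a smaller solution. So $v$ has $w_j$ in coordinate $p_j$ for each $j$, and $0$ elsewhere. This vector increases with $w$. Hence the nonzero vectors of $\F_q^k$ first occur in $u$ in increasing order, as required.
\end{proof}

\appendix
\section{Rate of growth of the recursions}

Logarithms are taken to base $2$. We use the inequality $T(x)\ge2^x$, valid for all integers $x\ge0$.

\begin{lem}
\label{lem:growth1}
If $N\ge\max\{K,c\}$, then the function defined in \eqref{eq:ell} satisfies $\ell(N,c)\le T(4N-2)$.
\end{lem}

\begin{proof}
For $1\le j\le N$ put $\ell_j=\ell(j,c^{K^{N-j}})$. Then $\ell_1=1$, $\ell_N=\ell(N,c)$, and
$$\ell_{j+1}=c^{K^{N-j-1}L^{\ell_j}}.$$
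We show by induction that $\ell_j\le T(N+3j-2)$, which is clear for $j=1$. Suppose that $\ell_j\le x$, where $x=T(N+3j-2)$. Note that $x\ge2^{N+1}\ge2(N+1)$. Since $\log\log c\le N$, $\log K\le N$ and $\log L\le N+1$, we have
$$\log\log\ell_{j+1}\le N+N^2+(N+1)x=(N+1)(N+x)\le x^2\le2^x.$$
Therefore $\ell_{j+1}\le2^{2^{2^x}}=T(N+3j+1)$. Taking $j=N$ in the bound just proved gives the lemma.
\end{proof}

\begin{lem}
\label{lem:growth2}
The numbers defined in \eqref{eq:d} satisfy $d_0\le T^m(4h)$.
\end{lem}

\begin{proof}
If $d=T(x-2)\ge2$, then $2^{d+2}\le2^{2^d}=T(x)$. Put $s_b=2^{d_b+2}$. This observation gives $s_{m-1}\le T(4h)$, and $s_{b-1}\le T(s_b)$ for $1\le b<m$. Hence $d_0\le s_0\le T^m(4h)$.
\end{proof}

\end{document}
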